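# Tail index estimation and the average price of adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adapting to an unknown bias is known to cost a logarithmic factor, both in tail index estimation and in pointwise nonparametric estimation. This paper shows that the cost is bounded on average over sample sizes. A variant of Lepski's rule selects a Hill estimator whose quadratic risk, divided by the oracle risk, has logarithmic mean over $n\le N$ at most a universal constant. This holds for every $N$ and every regularly varying tail, with no von Mises or second-order condition. The logarithmic proportion of sample sizes at which the ratio exceeds $K$ is $O(1/K)$. For deviation bounds, it can be made exponentially small in $K$. Both orders are optimal. Finally, in any i.i.d. model with rates no faster than $n^{-1/2}$, estimators tuned to a prescribed accuracy can be combined into one estimator that adapts, in logarithmic mean, with no logarithmic loss.

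## 1. Introduction

Inference beyond the range of a heavy-tailed sample rests on the extreme value index. A distribution $F$ belongs to $\mathsf{MDA}(\gamma)$, $\gamma>0$, when $1-F$ is regularly varying with index $-1/\gamma$. Given the order statistics $X_{(1)}\ge\dots\ge X_{(n)}$ of a sample from $F$, the standard estimators of $\gamma$ are those of Hill (1975),
$$\widehat\gamma(k)=\frac1k\sum_{i=1}^k\ln\frac{X_{(i)}}{X_{(k+1)}},\qquad 1\le k<n .$$
Their variance decreases with $k$, while their bias depends on unknown features of $F$. The central question is whether a data-driven $k$ can do as well as an oracle who knows $F$.

Under second-order regular variation, the answer is asymptotically positive (Hall and Welsh, 1985; Drees and Kaufmann, 1998; Danielsson et al., 2001). Without such structure, the available guarantees lose an unbounded factor at every sample size. The factor is a power of $\ln n$ in Grama and Spokoiny (2008). It is a power of $\ln\ln n$ in Carpentier and Kim (2015), in Boucheron and Thomas (2015), who treat the Hill estimator under a von Mises condition, and in Lederer, Sabourin and Taheri (2025), who only assume regular variation. Carpentier and Kim proved that such a loss is unavoidable in the worst case, as Lepski (1990) had done for the estimation of a function at a point. Boucheron and Thomas concluded that a constant-factor oracle inequality is out of reach, and examined the ratio to the oracle risk by simulation.

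In these lower bounds, the unfavourable distribution changes with $n$. They do not say how often a single distribution can be unfavourable. We answer that question. For a simple selection rule $\widehat k_n$, we prove
$$\sup_{N\ge2}\ \sup_{F}\ \frac1{\ln N}\sum_{n=2}^N\frac1n\,\frac{\text{risk of }\widehat\gamma(\widehat k_n)\text{ under }F}{\text{oracle risk at size }n\text{ under }F}<\infty ,\tag{1.1}$$
where $F$ ranges over all heavy-tailed domains of attraction and the loss is a squared relative error. The worst-case price $\ln N$ is thus the largest of about $\ln N$ terms, one for each octave of sample sizes, whose mean is bounded. The bound is non-asymptotic and uniform in $F$, so it is not an instance of the fixed-parameter superefficiency described by Brown, Low and Zhao (1997).

Section 2 gathers notation and tools. Section 3.1 defines the rule and states an abstract form of (1.1). Section 3.2 applies it to Hill estimators, and Section 3.3 shows that the frequency of unfavourable sample sizes cannot be reduced. Section 3.4 extends (1.1) to general estimation problems, including a real-valued extreme value index, extreme quantiles and a density at a point. Proofs are in Section 4 and in the appendices. Constants are not optimised, and numerical calibration is not addressed.

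## 2. Background, notations and tools

Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

### 2.1. The Hill estimator and its oracle risk

We assume that $F\in\mathsf{MDA}(\gamma)$ is concentrated on $(0,\infty)$, which can be arranged by replacing $X$ with $X\vee1$. Atoms are allowed. Let $U(t)=F^{\leftarrow}(1-1/t)$ and, for $t>1$,
$$b(t)=\int_1^\infty\ln\frac{U(tv)}{U(t)}\,\frac{\mathrm dv}{v^2}-\gamma,\qquad \overline b(t)=\sup_{s\ge t}|b(s)| .\tag{2.1}$$
The function $b$ is the conditional bias of the Hill estimator. It tends to $0$ by Potter's bounds (de Haan and Ferreira, 2006). The von Mises condition states that $\ln U(t)=\text{const}+\int_1^t(\gamma+\eta(s))\,\mathrm ds/s$ with $\eta\to0$. In that case $\overline b(t)\le\overline\eta(t):=\sup_{s\ge t}|\eta(s)|$.

The standardised *oracle risk* is $\mathcal R_n(F)=\mathcal R_n(F;1)$, where
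$$\mathcal R_n(F;\tau)=\min_{1\le k<n}\Big\{\frac\tau k+\frac{\overline b(n/k)^2}{\gamma^2}\Big\},\qquad\tau\ge1 .\tag{2.2}$$
As usual, the envelope $\overline b$ prevents the oracle from exploiting an accidental zero of the bias. When the bias is monotone, matching $\mathcal R_n(F)$ means matching the best Hill estimator.

**Proposition 2.3.** *If $|b|$ is non-increasing, then $\mathcal R_n(F)\le18\min_{k<n}\mathbb E(\widehat\gamma(k)/\gamma-1)^2$.*

The proof is in Appendix A. We measure relative errors on $[0,\infty)$ by
$$d(x,y)=\frac{|x-y|}{x\vee y}=1-\mathrm e^{-|\ln(x/y)|},\qquad d(0,0)=0 .$$
This is a metric bounded by $1$, and $\frac12(|x/\gamma-1|\wedge1)\le d(x,\gamma)\le|x/\gamma-1|$.

We use the quantile transform in the following form. Let $\xi_1,\dots,\xi_n$ be independent and uniform on $(0,1)$, with order statistics $\xi_{1:n}<\dots<\xi_{n:n}$, and let $H(v)=\#\{i:\xi_i<v\}$. The function $V(u)=\ln U(1/u)$ is non-increasing and right-continuous, so $\mu((u,v])=V(u)-V(v)$ defines a measure on $(0,1)$. Put $g(u)=\gamma+b(1/u)$ and realise the sample as $\ln X_i=V(\xi_i)$. By Fubini's theorem,
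$$ug(u)=\int_{(0,u]}t\,\mu(\mathrm dt),\qquad k\widehat\gamma(k)=S(\xi_{k+1:n}),\quad\text{where } S(u)=\int_{(0,u]}H\,\mathrm d\mu .\tag{2.4}$$

### 2.2. Lepski's method and logarithmic means

The logarithmic mean of a sequence is denoted by
$$\langle x_n\rangle_N=\frac1{\ln N}\sum_{n=2}^N\frac{x_n}n .$$
It gives the same weight to each octave of sample sizes.

Lepski's method accepts $k$ if $\widehat\gamma(k)$ is close to $\widehat\gamma(i)$ for all $i\le k$. In Drees and Kaufmann (1998) and Boucheron and Thomas (2015), the tolerance is $r_n/\sqrt i$ with $r_n\to\infty$. Here $r_n$ is replaced by a function of the ratio $k/i$ only.

The reason can be described informally. Suppose that the bias stays near a level $a$ while $k/n$ runs from $h$ to $rh$. A tolerance $\sqrt{\ln(k/i)/i}$ misses this bias as long as $nha^2\lesssim\ln r$. During that time the risk ratio is at most of order $nha^2$, and its sum against the weights $1/n$ is of order $\ln r$. Successive levels of bias occupy successive ranges of $k/n$, so these costs telescope.

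Several ingredients have precedents. The penalised form of our rule comes from Goldenshluger and Lepski (2011). Thresholds that vary with the estimators being compared appear in Lepski, Mammen and Spokoiny (1997), Birgé (2001) and Cai and Low (2005). Spokoiny and Willrich (2019) relate the price paid at a fixed sample size to a zone where the bias is flat. Bauer and Reiß (2008) average over the unknown parameter to analyse the quasi-optimality rule. Van Erven, Grünwald and de Rooij (2012) cumulate risk over sample sizes to reconcile consistent model selection with minimax prediction. We are not aware of an earlier inequality of type (1.1).

### 2.3. Concentration for the uniform tail process

**Lemma 2.5.** *Let $0<u\le1$ and $1\le z\le nu$.*

*i) With probability at least $1-4\mathrm e^{-z}$, $\ \sup_{v\le u}|H(v)-nv|\le C\sqrt{nuz}$.*

*ii) Let $\nu$ be a measure on $(0,u]$ such that $\int_{(0,v]}t\,\nu(\mathrm dt)\le Gv$ for all $v\le u$. Then $\nu((v,u])\le2G\lceil\log_2(u/v)\rceil$ for $v<u$. Moreover, with probability at least $1-2\mathrm e^{-z}$,*
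$$\Big|\int(H(t)-nt)\,\nu(\mathrm dt)\Big|\le CG\sqrt{nuz}.$$

*Proof.* i) Given $H(u)$, the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) bounds $\sup_{v\le u}|H(v)-H(u)v/u|$ by $\sqrt{H(u)z/2}$ with probability at least $1-2\mathrm e^{-z}$. Bernstein's inequality bounds $|H(u)-nu|$ by $C\sqrt{nuz}$ with the same probability.

ii) The first claim follows from $\nu((v/2,v])\le2G$. Given $\xi_1<u$, the variable $\lceil\log_2(u/\xi_1)\rceil$ is geometric with parameter $1/2$. Hence $\int H\,\mathrm d\nu=\sum_i\nu((\xi_i,u])$ is a sum of i.i.d. variables whose $p$th moments are at most $u\,p!\,(CG)^p$. Bernstein's inequality (Boucheron, Lugosi and Massart, 2013, Theorem 2.10) gives a deviation of at most $CG(\sqrt{nuz}+z)$. ∎

## 3. Main results

### 3.1. Selection with relative thresholds

Let $(\Theta,d)$ be a separable metric space with $d\le1$, and let $\theta\in\Theta$ be the target. For each $n\ge2$, let $\mathcal K_n\subset[1,n/2]$ be a non-empty finite set that meets $[x/2,x]$ for every $x\in[2,n/2]$. Let $(T_k)_{k\in\mathcal K_n}$ be estimators based on $n$ observations. Write $D_k=d(T_k,\theta)$ and $a_\ell=2^{-\ell}$. Indices of $T$ and $D$ always belong to $\mathcal K_n$, and an empty maximum is $0$.

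**Definition 3.1.** Let $\sigma\ge1$. A sequence $1=h_0\ge h_1\ge\dots$ of positive numbers, not depending on $n$, is a *profile with constant $\sigma$* if, for all $n\ge2$, $\ell\ge1$ and $z\ge0$,

$$\mathbb P\Big\{\max_{x/2\le k\le x}D_k>\sigma a_\ell+\sigma\sqrt{z/x}\Big\}\le2\mathrm e^{-z}\qquad\text{for }1\le x\le nh_\ell/2,\tag{U}$$

$$\mathbb P\Big\{\max_{x/2\le k\le 2x}D_k<a_\ell/\sigma-\sigma\sqrt{z/x}\Big\}\le2\mathrm e^{-z}\qquad\text{if }x=nh_\ell\in[2,n/4].\tag{L}$$

In words, $h_\ell$ is the sample fraction at which the bias first reaches level $a_\ell$. At the cost of enlarging $\sigma$, it suffices to check (U) and (L) for $z\ge1$ with $C\mathrm e^{-z}$ on the right. The corresponding oracle risk is $R(n)$, where
$$R(t)=\min_{\ell\ge0}\max\Big(a_\ell^2,\frac1{th_\ell}\Big),\qquad t>0 .\tag{3.2}$$

Given $A>0$ and a function $\psi$ on $[1,\infty)$, let $\widehat k=\widehat k_n$ be the largest minimiser over $\mathcal K_n$ of
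$$\operatorname{crit}(k)=\max_{i\le k}\Big[d(T_i,T_k)-A\sqrt{\frac{\psi(k/i)}i}\Big]_++\frac1{\sqrt k}.\tag{3.3}$$
We use one threshold function for quadratic risk, and another for deviations at a level $\delta\in(0,1)$:
$$\psi_0(r)=\ln(\mathrm er),\qquad\psi_\delta(r)=\ln(\mathrm e/\delta)+\ln\ln(\mathrm er).$$
We also write $\lambda_n=1+\ln\ln(\mathrm en)$.

**Theorem 3.4.** *Assume that there is a profile with constant $\sigma$, and let $A\ge4\sigma$. The following statements hold for all $n,N\ge2$, with $C$ depending only on $\sigma$ and $A$.*

*i) If $\psi=\psi_0$, then*
$$\Big\langle\frac{\mathbb ED_{\widehat k_n}^2}{R(n)}\Big\rangle_N\le C,\qquad\mathbb ED_{\widehat k_n}^2\le CR\Big(\frac n{\ln(\mathrm en)}\Big),\qquad\mathbb E\,\widehat k_n^{-2}\le CR(n)^2 .$$

*ii) If $\psi=\psi_\delta$, there are deterministic numbers $t_n\ge0$ with $\langle\mathbb 1\{t_n>t\}\rangle_N\le C\mathrm e^{-t}$ for all $t\ge0$, such that, with probability at least $1-\delta$,*
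$$D_{\widehat k_n}^2\le C\min\big\{(\ln(\mathrm e/\delta)+t_n)R(n),\ \ln(\mathrm e/\delta)R(n/\lambda_n)\big\}.$$

*iii) If $\sup_\ell h_\ell/h_{\ell+1}<\infty$, the ratios in i) and the numbers $t_n$ in ii) are bounded in $n$.*

### 3.2. Adaptive Hill estimation

Take $T_k=\widehat\gamma(k)$, $\mathcal K_n=\{1,\dots,\lfloor n/2\rfloor\}$, and the metric $d$ of Section 2.1. The next concentration result requires no regularity of $F$ beyond regular variation.

**Proposition 3.5.** *There is a universal constant $\sigma_0$ such that, for every $\gamma>0$ and $F\in\mathsf{MDA}(\gamma)$, the numbers $h_0=1$ and*
$$h_\ell=\inf\{u\in(0,1):|b(1/u)|>\gamma a_\ell\},\qquad\ell\ge1,\quad\inf\emptyset=1,$$
*form a profile with constant $\sigma_0$. Moreover, $R(n/\tau)\le4\mathcal R_n(F;\tau)$ for $\tau\ge1$.*

Let $\widehat\gamma_n$ and $\widehat\gamma_{n,\delta}$ be the Hill estimators selected by (3.3) with $A=4\sigma_0$, using $\psi_0$ and $\psi_\delta$ respectively.

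**Theorem 3.6.** *There is a universal constant $C$ such that the following holds for every $\gamma>0$, every $F\in\mathsf{MDA}(\gamma)$ and all $n,N\ge2$.*

*i) The estimator $\widehat\gamma_n$ satisfies*
$$\Big\langle\frac{\mathbb E\,d(\widehat\gamma_n,\gamma)^2}{\mathcal R_n(F)}\Big\rangle_N\le C,\qquad\mathbb E\,d(\widehat\gamma_n,\gamma)^2\le C\,\mathcal R_n(F;\ln(\mathrm en)).$$
*If $\kappa=1+\sup_{t>1}b(t)/\gamma$ is finite, both bounds also hold for $\mathbb E(\widehat\gamma_n/\gamma-1)^2$, with $C\kappa^2$ in place of $C$.*

*ii) There are numbers $t_n=t_n(F,\delta)\ge0$ with $\langle\mathbb 1\{t_n>t\}\rangle_N\le C\mathrm e^{-t}$ for all $t\ge0$, such that, with probability at least $1-\delta$,*
$$d(\widehat\gamma_{n,\delta},\gamma)^2\le C\min\big\{(\ln(\mathrm e/\delta)+t_n)\mathcal R_n(F),\ \ln(\mathrm e/\delta)\mathcal R_n(F;\lambda_n)\big\}.$$

*iii) If $\overline b(\Lambda t)\le\overline b(t)/2$ for some $\Lambda>1$ and all large $t$, the ratios in i) and the numbers $t_n$ in ii) are bounded in $n$.*

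The constant $\kappa$ is finite whenever the support of $F$ is bounded away from $0$. The condition in iii) holds under second-order regular variation with $\rho<0$, and it is much weaker than that assumption.

**Corollary 3.7.** *i) If $|b|$ is non-increasing and $\kappa<\infty$, then, for all $N\ge2$,*
$$\Big\langle\frac{\mathbb E(\widehat\gamma_n-\gamma)^2}{\min_{k<n}\mathbb E(\widehat\gamma(k)-\gamma)^2}\Big\rangle_N\le C\kappa^2 .$$

*ii) Suppose that $\overline b(t)\le M\gamma t^\rho$ for $t\ge2$, with $\rho<0$, and let $\alpha=2|\rho|/(1+2|\rho|)$. Then*
$$\big\langle n^{\alpha}\,\mathbb E\,d(\widehat\gamma_n,\gamma)^2\big\rangle_N\le C_{M,\rho}.$$
*Moreover, for each $n$, $\ d(\widehat\gamma_{n,\delta},\gamma)^2\le C_{M,\rho}\ln(\mathrm e/\delta)(\lambda_n/n)^\alpha$ with probability at least $1-\delta$.*

Part i) follows from Proposition 2.3. Part ii) follows by taking $k$ of order $n(\tau/n)^{1/(1+2|\rho|)}$ in (2.2). The rate $n^{-\alpha}$ is the minimax rate for *known* $\rho$ (Hall and Welsh, 1984; Drees, 1998). The last bound recovers the rate of Boucheron and Thomas (2015) without their von Mises condition.

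### 3.3. Lower bound

By Theorem 3.6, the logarithmic proportion of sample sizes at which the oracle risk is exceeded by a factor $K$ is at most $C/K$ for the quadratic risk of $\widehat\gamma_n$. It is at most $C\mathrm e^{-cK}$ for the median squared error of $\widehat\gamma_{n,1/4}$. No estimator does better, even against one fixed distribution.

**Theorem 3.8.** *Let $K\ge1$, and let $(\widetilde\gamma_n)$ be any sequence of non-negative estimators. There are distributions $F_1$ and $F_2$ satisfying the von Mises condition, with $\gamma\in[1,2]$, $\eta$ monotone and $|\eta(t)|\le t^{-1/2}$, such that*
$$\limsup_{N\to\infty}\Big\langle\mathbb 1\big\{\mathbb E_{F_1}d(\widetilde\gamma_n,\gamma(F_1))^2\ge K\mathcal R_n(F_1)\big\}\Big\rangle_N\ge\frac cK ,$$
$$\limsup_{N\to\infty}\Big\langle\mathbb 1\Big\{\mathbb P_{F_2}\big\{d(\widetilde\gamma_n,\gamma(F_2))^2\ge K\mathcal R_n(F_2)\big\}\ge\tfrac12\Big\}\Big\rangle_N\ge\mathrm e^{-CK}.$$

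In particular, (1.1) fails for every estimator if the ratio is raised to any power larger than $1$. The proof is in Appendix B.

### 3.4. Adaptation in general models

Conditions (U) and (L) may look specific to estimators with an explicit bias. In fact, estimators that satisfy them can be built by subsampling from any non-adaptive procedure. In the next theorem, $S_{m,a}$ should be thought of as an estimator that uses $m$ observations and is tuned to reach accuracy $a$.

**Theorem 3.9.** *Let $(\Theta,d)$ be a separable metric space with $d\le1$. For $m\ge1$ and $a\in(0,1)$, let $S_{m,a}$ be any $\Theta$-valued measurable function of $m$ observations. There are estimators $\widehat\theta_n$, built from the family $(S_{m,a})$ alone, with the following property.*

*Let the observations be i.i.d. with law $P$, and let $\theta\in\Theta$. Let $(\varepsilon_m)$ be non-increasing with limit $0$, with $\varepsilon_1\ge1$ and $\sqrt m\,\varepsilon_m$ non-decreasing. If*
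$$\mathbb P\{d(S_{m,a},\theta)>a\}\le1/8\qquad\text{whenever }a>\varepsilon_m ,$$
*then, for a universal constant $C$ and all $n,N\ge2$,*
$$\Big\langle\frac{\mathbb E\,d(\widehat\theta_n,\theta)^2}{\varepsilon_n^2}\Big\rangle_N\le C,\qquad\mathbb E\,d(\widehat\theta_n,\theta)^2\le C\varepsilon^2_{\lceil n/\ln(\mathrm en)\rceil}.$$

**Remark 3.10.** Consider nested models $\mathcal P_\alpha$, with rates $\varepsilon_m(\alpha)$ as in the theorem that are attainable with probability $7/8$ when $\alpha$ is known. Suppose that each non-empty family $\{\mathcal P_\alpha:\varepsilon_m(\alpha)\le a\}$ has a largest member, and let $S_{m,a}$ be the estimator designed for that member. Then $\widehat\theta_n$ attains every rate $\varepsilon_n(\alpha)$ in logarithmic mean, uniformly over $\alpha$ and $\mathcal P_\alpha$. Nothing is assumed about the functional being estimated.

**Corollary 3.11.** *Let $\widetilde\theta_m(k)$, $1\le k\le m$, be estimators based on $m$ i.i.d. observations, and let $v\ge1$ be given. There are estimators $\widehat\theta_n$ such that*
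$$\Big\langle\frac{\mathbb E\,d(\widehat\theta_n,\theta)^2}{\inf_{0<h\le1}\{B(h)^2+v^2/(nh)\}}\Big\rangle_N\le C\qquad(N\ge2)$$
*for every $P$, $\theta$ and non-decreasing $B:(0,1]\to[0,1]$ with $B(0+)=0$ that satisfy*
$$\mathbb P\big\{d(\widetilde\theta_m(k),\theta)>B(k/m)+v/\sqrt k\big\}\le1/8\qquad\text{for all }k\le m .$$

The hypothesis only requires a bound of Chebyshev type. In the three examples below, $M$ is known, and bounded values of $k$ are handled by enlarging $v$.

*A real extreme value index.* Let $F$ belong to any max-domain of attraction, with $|\gamma|\le M$ and auxiliary scale function $s$. Then
$$B_0(h)=\sup_{t\ge1/h}\ \sup_{1\le x\le16}\Big|\frac{U(tx)-U(t)}{s(t)}-\frac{x^\gamma-1}\gamma\Big|\longrightarrow0\quad\text{as }h\to0 .$$
For $j=1,2,4$, the order statistic of rank $j\lfloor k/8\rfloor$ equals $U(x_jm/k)$. By Chebyshev's inequality, $\max_j|x_j-8/j|\le C/\sqrt k$ with probability $7/8$. The estimator of Pickands (1975) is a locally Lipschitz function of the three normalised order statistics. So the hypothesis holds for the loss $|\cdot|\wedge1$, with $v=C_M$, $B=1\wedge C_MB_0$ and $B(1)=1$.

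*All extreme quantiles at once.* Assume the von Mises condition with $\gamma+\overline\eta(1)\le M$. Take $\theta=\ln U$ in the space of continuous functions $f$ on $[2,\infty)$ for which $f(t)/\ln t$ converges, with distance $1\wedge\sup_{t\ge2}|f_1(t)-f_2(t)|/\ln t$. Interpolate the points $(\ln(m/i),\ln X_{(i)})$, $i\ge k$, linearly, and extrapolate with slope $\widehat\gamma(k-1)$ as in Weissman (1978). By the Hájek–Rényi and Chebyshev inequalities, with probability $7/8$,
$$\max_{i\ge k}|\ln(m\xi_{i:m}/i)|\le C/\sqrt k,\qquad|\widehat\gamma(k-1)-\gamma|\le\overline\eta(1/\xi_{k:m})+CM/\sqrt k .$$
Since $\ln U$ is $M$-Lipschitz in $\ln t$, the hypothesis holds with $v=C_M$ and $B(h)=1\wedge2\overline\eta(1\vee\frac1{2h})$.

*A density at a point.* Let $f\le M$ be a density on $\mathbb R$ that is continuous at $x$. Take $\Theta=[0,M]$, $d=|\cdot|/M$, and the kernel estimator with bandwidth $k/m$, projected onto $\Theta$. The hypothesis holds with $B$ the normalised envelope of the bias. With a kernel of sufficient order, one estimator attains the mean squared error $n^{-2\beta/(2\beta+1)}$ in logarithmic mean, uniformly on each Hölder ball of smoothness $\beta\le\beta_{\max}$. At a fixed $n$, this is impossible even for two values of $\beta$ (Lepski, 1990; Brown and Low, 1996).

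## 4. Proofs

### 4.1. Proof of Theorem 3.4

In this proof, constants may depend on $\sigma$ and $A$. Both threshold functions are non-decreasing and at least $1$. They satisfy $\psi(r)\le r\psi(1)$ and $\psi(8r)\le4\psi(r)$.

Fix $n$ and put $m=1/R(n)\in[1,n]$. Let $\ell_n$ be the least $\ell$ with $a_\ell\le m^{-1/2}$. It is non-decreasing in $n$. Any minimiser in (3.2) at $t=n$ is at least $\ell_n$, so
$$nh_\ell\ge m\qquad\text{for all }\ell\le\ell_n .\tag{4.1}$$
Let $q$ be the least integer with $2^q\ge4\sigma^2$. For $\ell\ge1$, put
$$r_\ell=h_{\ell-1}/h_{\ell+q},\qquad\tau_\ell=c_0\,\psi(8r_\ell),\qquad c_0=256\sigma^2A^2 .$$
These numbers do not depend on $n$. Call the level $\ell$ *hidden at size $n$* if
$$1\le\ell\le\ell_n-q\qquad\text{and}\qquad nh_{\ell+q}a_\ell^2\le\tau_\ell .$$
Let $\Pi_n$ be the maximum of $ma_\ell^2$ over the hidden levels. Steps 1 to 3 prove that
$$\mathbb ED_{\widehat k}^2\le C\frac{1+\Pi_n}m\quad\text{and}\quad\mathbb E\,\widehat k^{-2}\le\frac C{m^2}\qquad\text{if }\psi=\psi_0,\tag{4.2}$$
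$$\mathbb P\Big\{D_{\widehat k}^2\le C\frac{\ln(\mathrm e/\delta)+\Pi_n}m\Big\}\ge1-\delta\qquad\text{if }\psi=\psi_\delta .\tag{4.3}$$
These bounds are trivial when $m<32$, since $d\le1\le\widehat k$. We therefore assume $m\ge32$ in those steps.

**Step 1: the minimum of the criterion.** Choose $k_0\in\mathcal K_n\cap[m/4,m/2]$. Consider the numbers $x_j=2^jk_0$, $j\in\mathbb Z$, that lie in $[1,n/2]$. Let $\ell(j)$ be the largest $\ell\le\ell_n$ with $x_j\le nh_\ell/2$. Define
$$Y_j=\Big[\max_{x_j/2\le k\le x_j}D_k-\sigma a_{\ell(j)}-\frac A2\sqrt{\frac{\psi(2^{|j|})}{x_j}}\Big]_+,\qquad Y=\max_jY_j .$$
If $\ell(j)=0$, then $Y_j=0$. Otherwise, (U) and $A\ge4\sigma$ give
$$\mathbb P\big\{Y_j>\sigma\sqrt{z/x_j}\big\}\le2\exp\big(-z-4\psi(2^{|j|})\big),\qquad z\ge0 .$$
For $\psi_0$, this yields $\mathbb EY_j^4\le4\sigma^4x_j^{-2}16^{-|j|}\le4\sigma^4k_0^{-2}4^{-|j|}$. For $\psi_\delta$, it yields $\mathbb P\{Y_j>0\}\le2(\delta/\mathrm e)^4(1+|j|\ln2)^{-4}$. Put $\Delta=2Y+4\sigma m^{-1/2}$. Summing over $j$,
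$$\mathbb E\Delta^4\le C/m^2\quad\text{if }\psi=\psi_0,\qquad\mathbb P\{Y>0\}\le\delta/2\quad\text{if }\psi=\psi_\delta .\tag{4.4}$$

By (4.1), $\ell(j)=\ell_n$ for $j\le0$. Each $i\le k_0$ lies in some $[x_j/2,x_j]$ with $j\le0$. Hence
$$D_i\le Y+\sigma m^{-1/2}+\frac A2\sqrt{\frac{\psi(k_0/i)}i}\qquad\text{for all }i\le k_0 .\tag{4.5}$$
The last term is non-increasing in $i$, and $k_0^{-1/2}\le2m^{-1/2}$. The triangle inequality thus gives $\operatorname{crit}(k_0)\le\Delta$. Consequently $\operatorname{crit}(\widehat k)\le\Delta$, and so
$$\widehat k^{-1/2}\le\Delta,\qquad d(T_i,T_{\widehat k})\le\Delta+A\sqrt{\psi(\widehat k/i)/i}\quad\text{for all }i\le\widehat k .\tag{4.6}$$
With (4.4), this proves the second bound in (4.2).

**Step 2: reduction to a level of bias.** Let $\widehat\ell$ be the least $\ell\le\ell_n$ with $2nh_\ell\le\widehat k$, and let $\widehat\ell=\ell_n$ if there is none. In both cases, $\widehat\ell\ge1$ and $\widehat k<2nh_{\widehat\ell-1}$. We claim that
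$$D_{\widehat k}\le2\sigma a_{\widehat\ell}+C\sqrt{\psi(1)m}\,\Delta^2 .\tag{4.7}$$
Note that $m^{-1/2}\le\Delta\le\sqrt m\,\Delta^2$.

If $\widehat k\le k_0$, then (4.5) gives $D_{\widehat k}\le\Delta+\frac A2\sqrt{\psi(1)k_0}\,/\widehat k$. The claim follows from $1/\widehat k\le\Delta^2$.

If $\widehat k>k_0$, choose $j$ with $\widehat k/8<x_j\le\widehat k/4$. Then $j\ge-2$ and $x_j\ge m/16\ge2$, so there is an index $i\in[x_j/2,x_j]$. As $x_j<nh_{\widehat\ell-1}/2$, we have $\ell(j)\ge\widehat\ell-1$. By the definition of $Y$ and by (4.6),
$$D_{\widehat k}\le D_i+d(T_i,T_{\widehat k})\le2\sigma a_{\widehat\ell}+Y+\frac A2\sqrt{\frac{\psi(2^{|j|})}{x_j}}+\Delta+A\sqrt{\frac{\psi(16)}i}.$$
Here $\psi(2^{|j|})/x_j\le16\psi(1)/k_0$ and $i\ge m/32$. This proves (4.7).

**Step 3: a level that is not hidden is detected.** Fix $1\le\ell\le\ell_n-q$ with $h_\ell\le1/4$. The latter condition is necessary for $\widehat\ell=\ell$, because $\widehat k\le n/2$. Put $y=nh_{\ell+q}\ge m$ and choose an index $i'\in[y/4,y/2]$. Let $E_\ell$ be the event that one of the inequalities
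$$D_{i'}\le\frac{3a_\ell}{8\sigma},\qquad\max_{nh_\ell/2\le i\le2nh_\ell}D_i\ge\frac{7a_\ell}{8\sigma}$$
fails. Apply (U) at level $\ell+q$ with $x=y/2$, and (L) at level $\ell$, both with $z=ya_\ell^2/(128\sigma^4)$. Since $\sigma a_{\ell+q}\le a_\ell/(4\sigma)$, we get
$$\mathbb P(E_\ell)\le4\exp\big(-ma_\ell^2/(128\sigma^4)\big).\tag{4.8}$$

Suppose that $\widehat\ell=\ell$ and that $E_\ell$ does not occur. Let $i$ attain the maximum above. Both $i$ and $i'$ lie in $[y/4,\widehat k]$, and $\widehat k<2nh_{\ell-1}=2r_\ell y$. By (4.6),
$$\frac{a_\ell}{2\sigma}\le D_i-D_{i'}\le d(T_i,T_{\widehat k})+d(T_{i'},T_{\widehat k})\le2\Delta+4A\sqrt{\frac{\psi(8r_\ell)}y}.$$
If $\ell$ is not hidden, the last term is smaller than $a_\ell/(4\sigma)$, and so $a_\ell\le8\sigma\Delta$. If $\ell$ is hidden, then $a_\ell^2\le\Pi_n/m$.

In the remaining case $\widehat\ell>\ell_n-q$, we have $a_{\widehat\ell}\le2^qm^{-1/2}\le C\Delta$. Therefore, in all cases,
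$$a_{\widehat\ell}^2\le C\Delta^2+\frac{\Pi_n}m+\max_\ell a_\ell^2\mathbb 1_{E_\ell}.$$
The numbers $ma_\ell^2$ form a geometric progression. So, by (4.8), the last term has expectation at most $C/m$, and it is at most $C\ln(\mathrm e/\delta)/m$ with probability at least $1-\delta/2$. Together with (4.4) and (4.7), this proves (4.2) and (4.3).

**Step 4: summation over sample sizes.** Put $L_\ell=\ln(8\mathrm er_\ell)$. Every level hidden at a size $n\le N$ is at most $\ell_N-q$. We have $\ell_N\le1+\log_4N$, and $h_{\ell_N}\ge1/N$ by (4.1). Each ratio $h_{i-1}/h_i$ is a factor of at most $q+1$ of the numbers $r_\ell$. Hence
$$\sum_{\ell=1}^{\ell_N-q}L_\ell\le\ell_N\ln(8\mathrm e)+(q+1)\ln\frac1{h_{\ell_N}}\le C\ln N .\tag{4.9}$$

Write $w_\ell=h_{\ell+q}a_\ell^2$. If $\ell$ is hidden at size $n$, then (4.1) gives
$$a_\ell^2/R(n)\le nw_\ell\le\tau_\ell .\tag{4.10}$$
Thus level $\ell$ is hidden for at most $\tau_\ell/w_\ell$ values of $n$. At each of them, it contributes at most $w_\ell$ to $\Pi_n/n$. For $\psi=\psi_0$, we have $\tau_\ell=c_0L_\ell$, so
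$$\sum_{n=2}^N\frac{\Pi_n}n\le\sum_{\ell=1}^{\ell_N-q}\tau_\ell\le C\ln N .$$
With (4.2), this is the first bound in i).

For $\psi=\psi_\delta$, we have $\tau_\ell=c_0(\ln(\mathrm e/\delta)+\ln L_\ell)$. Define $t_n=(\Pi_n/c_0-\ln(\mathrm e/\delta))_+$, and put $K=c_0(\ln(\mathrm e/\delta)+t)$. If $t_n>t$, then by (4.10) some hidden level satisfies $K<nw_\ell\le\tau_\ell$. For a given $\ell$, this requires $\ln L_\ell>t$, and the sum of $1/n$ over such $n$ is at most
$$\frac{\tau_\ell}{w_\ell}\cdot\frac{w_\ell}K\le1+\ln L_\ell-t\le L_\ell\mathrm e^{-t}.$$
By (4.9), $\langle\mathbb 1\{t_n>t\}\rangle_N\le C\mathrm e^{-t}$. With (4.3), this gives the first bound in ii).

**Step 5: bounds at a fixed sample size.** Let $\ell$ be hidden at size $n$. By (4.1), $r_\ell\le n$, so $a_\ell^2\le4c_0\psi(n)/(nh_{\ell'})$ for every $\ell'\ge\ell+q$. For $\ell'<\ell+q$, we have $a_\ell^2\le4^qa_{\ell'}^2$. Hence
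$$\Pi_nR(n)\le CR(n/\psi(n)).$$
The function $R$ is non-increasing and satisfies $R(t/s)\le sR(t)$ for $s\ge1$. Also, $\psi_\delta(n)\le\ln(\mathrm e/\delta)\lambda_n$. The remaining bounds in i) and ii) now follow from (4.2) and (4.3).

Finally, under the assumption of iii), $\sup_\ell\tau_\ell$ is finite, and (4.10) gives $\Pi_n\le\sup_\ell\tau_\ell$. ∎

### 4.2. Proof of Proposition 3.5

The sequence $(h_\ell)$ is non-increasing, and it is positive because $b\to0$. Fix $\ell\ge1$. For $v<h_\ell$, we have $|g(v)/\gamma-1|\le a_\ell$, and in particular $g(v)\le2\gamma$.

It suffices to treat $1\le z\le cx$, for a small universal $c\le1/4$. Indeed, if $z>cx$ and $\sigma_0\ge c^{-1/2}$, the events in (U) and (L) are empty.

**Proof of (U).** Put $u=2x/n\le h_\ell$. Apply Lemma 2.5 with $\nu$ the restriction of $\mu$ to $(0,u/8]$ and $G=2\gamma$. With probability at least $1-6\mathrm e^{-z}$,
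$$\sup_{v\le u}|H(v)-nv|\le C\sqrt{xz}\le\frac x4,\qquad\Big|\int_{(0,u/8]}(H(t)-nt)\,\mu(\mathrm dt)\Big|\le C\gamma\sqrt{xz}.$$
On this event, take any $k\in[x/2,x]$ and put $w=\xi_{k+1:n}$. Since $H(u/8)\le k<H(u)$, we have $u/8\le w<u$. By (2.4), $\mu((u/8,w])\le8wg(w)/u\le16\gamma$. Therefore
$$|k\widehat\gamma(k)-nwg(w)|=\Big|\int_{(0,w]}(H(t)-nt)\,\mu(\mathrm dt)\Big|\le C\gamma\sqrt{xz}.$$
Moreover $|k-nw|=|H(w)-nw|\le C\sqrt{xz}$. It follows that
$$D_k\le|\widehat\gamma(k)/\gamma-1|\le a_\ell+C\sqrt{z/x}.$$

**Proof of (L).** Put $u=h_\ell\le1/4$ and $x=nu$. The function $g$ is right-continuous, so $|g(u)/\gamma-1|\ge a_\ell$. Let $k=H(u)$. With probability at least $1-4\mathrm e^{-z}$, we have $|k-x|\le C\sqrt{xz}\le x/4$. As $x\ge4$, both $k-1$ and $k$ then belong to $\mathcal K_n\cap[x/2,2x]$. Since $\xi_{k:n}<u\le\xi_{k+1:n}$ and $S$ is non-decreasing,
$$(k-1)\widehat\gamma(k-1)\le S(u)\le k\widehat\gamma(k).$$

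Suppose first that $g(u)\le(1-a_\ell)\gamma$. Apply Lemma 2.5 ii) to the restriction of $\mu$ to $(0,u]$. Outside a further event of probability $2\mathrm e^{-z}$, we get $\widehat\gamma(k-1)/\gamma\le1-a_\ell+C\sqrt{z/x}$.

Suppose next that $g(u)\ge(1+a_\ell)\gamma$. We know that $\int_{(0,u)}t\,\mu(\mathrm dt)\le(1+a_\ell)\gamma u$. By reducing the atom of $\mu$ at $u$ if necessary, we obtain a measure $\nu\le\mu$ on $(0,u]$ with $\int t\,\nu(\mathrm dt)=(1+a_\ell)\gamma u$. Lemma 2.5 ii) applies to $\nu$ with $G=2\gamma$, and $S(u)\ge\int H\,\mathrm d\nu$. Outside a further event of probability $2\mathrm e^{-z}$, we get $\widehat\gamma(k)/\gamma\ge1+a_\ell-C\sqrt{z/x}$.

In both cases, $D_{k-1}\vee D_k\ge a_\ell/2-C\sqrt{z/x}$.

**Comparison of oracle risks.** Given $k<n$, let $a=\max(\sqrt{\tau/k},\overline b(n/k)/\gamma)$. If $a>1/2$, the choice $\ell=0$ in (3.2) gives $R(n/\tau)\le\max(1,\tau/n)\le4a^2$. Otherwise, choose $\ell\ge1$ with $a\le a_\ell<2a$. Then $h_\ell\ge k/n$, and again $R(n/\tau)\le4a^2$. ∎

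### 4.3. Proof of Theorem 3.6

The bounds for the loss $d$ in i) and ii) follow from Theorem 3.4 and Proposition 3.5.

Assume now that $\kappa<\infty$, so that $g\le\kappa\gamma$ and $\kappa\ge1$. Given $\xi_{k+1:n}=w$, the $k$ smaller points are i.i.d. uniform on $(0,w)$. By the first claim of Lemma 2.5 ii), $k\widehat\gamma(k)$ is stochastically dominated by $2\kappa\gamma(J_1+\dots+J_k)$, where the $J_i$ are independent geometric variables with parameter $1/2$. Since $\mathbb E\,\mathrm e^{J_1/2}\le\mathrm e^2$,
$$\mathbb P\{\widehat\gamma(k)>2\kappa\gamma t\}\le\mathrm e^{-kt/4}\qquad\text{for }t\ge8 .$$
Hence $Z_k=(\widehat\gamma(k)/\gamma)\mathbb 1\{\widehat\gamma(k)>16\kappa\gamma\}$ satisfies $\mathbb EZ_k^4\le C\kappa^4\mathrm e^{-k}$. Theorem 3.4 i) gives $\mathbb P\{\widehat k=k\}\le Ck^2R(n)^2$. By the Cauchy–Schwarz inequality,
$$\mathbb EZ_{\widehat k}^2\le\sum_k\big(\mathbb EZ_k^4\;\mathbb P\{\widehat k=k\}\big)^{1/2}\le C\kappa^2R(n).$$
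As $|\widehat\gamma_n/\gamma-1|\le16\kappa\,d(\widehat\gamma_n,\gamma)+Z_{\widehat k}$, this completes the proof of i).

For iii), suppose that $\overline b(\Lambda t)\le\overline b(t)/2$ for $t\ge t_0$. If $\ell\ge1$ and $u<\min(h_\ell,1/t_0)$, then $\overline b(\Lambda/u)\le\gamma a_{\ell+1}$. Thus $h_{\ell+1}\ge\min(h_\ell,1/t_0)/\Lambda$, and Theorem 3.4 iii) applies. ∎

### 4.4. Proof of Theorem 3.9

We construct estimators that admit a profile with a universal constant. Splitting a sample into blocks to raise the confidence level goes back to Nemirovski and Yudin (1983), and several block sizes are combined in Devroye et al. (2016). The additional requirement here is (L): a failure of $S_{m,a}$ must be visible in larger samples. We meet it by attaching to each estimate a measure of disagreement between blocks.

**Construction.** Let $\mathcal K_n=\{n2^{-s}:s\ge1\}\cap[1,\infty)$, and fix $k=n2^{-s}$ in this set. For each $j\ge0$ with $4^j\le k$, form $\lfloor k4^{-j}\rfloor\ge ka_j^2/2$ disjoint blocks of $m=4^j2^s$ observations. For $\vartheta\in\Theta$, let $\widehat p_{s,j}(\vartheta)$ be the average over these blocks of
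$$1\wedge\frac{d(S_{m,a_j/8},\vartheta)}{a_j}.$$
Let $p_{s,j}$ be the expectation of this variable at $\vartheta=\theta$. It is defined for all $s\ge1$ and $j\ge0$, and it does not depend on $n$. Put
$$\Phi_k(\vartheta)=\max_{j:\,4^j\le k}a_j\big(\widehat p_{s,j}(\vartheta)-\tfrac14\big)_+^2,\qquad\beta_s=\sup_{j\ge0}a_j\big(p_{s,j}-\tfrac14\big)_+^2 .$$

The function $\Phi_k$ is $2$-Lipschitz. It also satisfies
$$d(\vartheta,\vartheta')\le32\max(\Phi_k(\vartheta),\Phi_k(\vartheta'))+2k^{-1/2}.\tag{4.11}$$
Indeed, if $d(\vartheta,\vartheta')\ge2k^{-1/2}$, choose $j$ with $a_j\le d(\vartheta,\vartheta')<2a_j$. Then $4^j\le k$, and the triangle inequality gives $\widehat p_{s,j}(\vartheta)+\widehat p_{s,j}(\vartheta')\ge1$. So one of the two values of $\Phi_k$ is at least $a_j/16$.

Let $\vartheta_k$ be the first point of a fixed dense sequence in $\Theta$ such that $\Phi_k(\vartheta_k)\le\inf\Phi_k+k^{-1/2}$. Equip $\Theta\times[0,1]$ with the maximum metric. In this space, consider the estimator $T_k=(\vartheta_k,\Phi_k(\vartheta_k))$ of the target $(\theta,0)$. By the Lipschitz property and (4.11), its error satisfies
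$$\tfrac13\Phi_k(\theta)\le D_k\le32\Phi_k(\theta)+34k^{-1/2}.$$

**Concentration.** Let $W=\max_{j:\,4^j\le k}a_j(\widehat p_{s,j}(\theta)-p_{s,j})^2$. The terms with $4^j>k$ contribute at most $k^{-1/2}$ to $\beta_s$. Hence $\Phi_k(\theta)\le2\beta_s+2W$ and $\beta_s\le2\Phi_k(\theta)+2W+k^{-1/2}$, so that
$$\tfrac16\big(\beta_s-2W-k^{-1/2}\big)\le D_k\le64\beta_s+64W+34k^{-1/2}.\tag{4.12}$$
Let $z\ge1$ and $u=\sqrt{z/k}$. The $j$th term of $W$ cannot exceed $u$ if $a_j\le u$. If $a_j>u$, Hoeffding's inequality shows that it exceeds $u$ with probability at most $2\exp(-ka_ju)$. Therefore
$$\mathbb P\{W>\sqrt{z/k}\}\le2\sum_{i\ge0}\mathrm e^{-2^iz}\le4\mathrm e^{-z}.\tag{4.13}$$

**The profile.** Let $h_0=1$ and, for $\ell\ge1$, let $h_\ell=\inf\{2^{-s}:s\ge1,\ \beta_s>a_\ell\}$, with $\inf\emptyset=1$. We show that
$$R(n)\le256\,\varepsilon_n^2\qquad\text{for all }n\ge1 .\tag{4.14}$$
This is clear if $\varepsilon_n\ge1/16$. Otherwise, choose $\ell\ge1$ with $8\varepsilon_n\le a_\ell<16\varepsilon_n$.

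Suppose that $\beta_s>a_\ell$. Then $p_{s,j}>1/4$ for some $j<\ell$. Put $m=4^j2^s$. If we had $a_j/8>\varepsilon_m$, the hypothesis of the theorem would give $p_{s,j}\le1/8+1/8$. So $\varepsilon_m\ge a_j/8>\varepsilon_n$. This forces $m<n$, and then
$$n\varepsilon_n^2\ge m\varepsilon_m^2\ge2^s/64 .$$
It follows that $h_\ell\ge1/(64n\varepsilon_n^2)$. This also holds when $h_\ell=1$, because $n\varepsilon_n^2\ge1$. Inequality (4.14) follows. Since $\varepsilon_n\to0$, the same bound shows that every $h_\ell$ is positive.

If $k=n2^{-s}\le nh_\ell/2$, then $\beta_s\le a_\ell$. If $h_\ell<1$, then $h_\ell=2^{-s}$ for some $s$ with $\beta_s>a_\ell$. An interval $[x/2,x]$ contains at most two indices. So (4.12) and (4.13) give (U) and (L) with a universal constant $\sigma$.

Select $\widehat k$ by (3.3) with $A=4\sigma$ and $\psi_0$, and set $\widehat\theta_n=\vartheta_{\widehat k}$. The theorem follows from Theorem 3.4 i), from (4.14), and from $R(t)\le2R(\lceil t\rceil)$ for $t\ge1$. ∎

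### 4.5. Proof of Corollary 3.11

Put $k(a)=\lceil4v^2/a^2\rceil$ and
$$S_{m,a}=\widetilde\theta_m(m\wedge k(a)),\qquad\varepsilon_m^2=8\inf_{0<h\le1}\Big\{B(h)^2+\frac{v^2}{mh}\Big\}.$$
The sequence $(\varepsilon_m)$ has the properties required by Theorem 3.9. If $\varepsilon_m<a<1$, there is an $h$ with $B(h)\le a/2$ and $mh\ge8v^2/a^2\ge k(a)$. Hence $B(k(a)/m)+v/\sqrt{k(a)}\le a$, and Theorem 3.9 applies. ∎

## References

- Bauer, F. and Reiß, M. (2008). Regularization independent of the noise level: an analysis of quasi-optimality. *Inverse Problems* 24.
- Birgé, L. (2001). An alternative point of view on Lepski's method. In *State of the Art in Probability and Statistics*. IMS.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.
- Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. *Electron. J. Stat.* 9. arXiv:1503.05077.
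- Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24.
- Brown, L. D., Low, M. G. and Zhao, L. H. (1997). Superefficiency in nonparametric function estimation. *Ann. Statist.* 25.
- Cai, T. T. and Low, M. G. (2005). On adaptive estimation of linear functionals. *Ann. Statist.* 33.
- Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. *Statist. Sinica* 25.
- Danielsson, J., de Haan, L., Peng, L. and de Vries, C. G. (2001). Using a bootstrap method to choose the sample fraction in tail index estimation. *J. Multivariate Anal.* 76.
- de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory*. Springer.
- Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. *Ann. Statist.* 44.
- Drees, H. (1998). Optimal rates of convergence for estimates of the extreme value index. *Ann. Statist.* 26.
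- Drees, H. and Kaufmann, E. (1998). Selecting the optimal sample fraction in univariate extreme value estimation. *Stochastic Process. Appl.* 75.
- Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39.
- Grama, I. and Spokoiny, V. (2008). Statistics of extremes by oracle estimation. *Ann. Statist.* 36.
- Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* 12.
- Hall, P. and Welsh, A. H. (1985). Adaptive estimates of parameters of regular variation. *Ann. Statist.* 13.
- Hill, B. M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* 3.
- Lederer, J., Sabourin, A. and Taheri, M. (2025). Adaptive tail index estimation: minimal assumptions and non-asymptotic guarantees. arXiv:2505.22371.
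- Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35.
- Lepski, O. V., Mammen, E. and Spokoiny, V. G. (1997). Optimal spatial adaptation to inhomogeneous smoothness. *Ann. Statist.* 25.
- Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.
- Nemirovski, A. S. and Yudin, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization*. Wiley.
- Pickands, J. (1975). Statistical inference using extreme order statistics. *Ann. Statist.* 3.
- Spokoiny, V. and Willrich, N. (2019). Bootstrap tuning in Gaussian ordered model selection. *Ann. Statist.* 47.
- van Erven, T., Grünwald, P. and de Rooij, S. (2012). Catching up faster by switching sooner. *J. R. Stat. Soc. Ser. B* 74.
- Weissman, I. (1978). Estimation of parameters and large quantiles based on the $k$ largest observations. *J. Amer. Statist. Assoc.* 73.

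## Appendix A. Proof of Proposition 2.3

Given $\xi_{k+1:n}=w$, the estimator $\widehat\gamma(k)$ is the mean of $k$ independent copies of $Z=V(w\xi)-V(w)$, where $\xi$ is uniform. The mean of $Z$ is $g(w)$. Let $\beta=\overline b(1/w)/\gamma=|b(1/w)|/\gamma$.

The function $\overline V(u)=u^{-1}\int_0^uV$ is locally absolutely continuous with derivative $-g(u)/u$. Conditioning on whether $\xi<1/2$ gives
$$\operatorname{Var}Z\ge\big(\overline V(w/2)-\overline V(w)\big)^2=\Big(\int_{w/2}^w\frac{g(u)}u\,\mathrm du\Big)^2\ge(\ln2)^2\gamma^2(1-\beta)_+^2 .$$
Treating the cases $\beta\le1/2$ and $\beta>1/2$ separately, we obtain
$$\mathbb E\big[(\widehat\gamma(k)/\gamma-1)^2\mid\xi_{k+1:n}=w\big]\ge\beta^2+\frac{(\ln2)^2(1-\beta)_+^2}k\ge\frac19\Big(\beta^2+\frac1k\Big).$$
If $w\ge k/n$, the right-hand side is at least $\mathcal R_n(F)/9$. This event has probability $\mathbb P\{H(k/n)\le k\}\ge1/2$, because an integer mean of a binomial law is also a median. ∎

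## Appendix B. Proof of Theorem 3.8

We superpose, at infinitely many scales, the Pareto change point alternatives used by Carpentier and Kim (2015) and Boucheron and Thomas (2015). At each scale, the first claim uses a constrained risk argument in the manner of Brown and Low (1996), and the second uses Fano's lemma.

**The distributions.** Let $z=\lceil256K\rceil$. Let $D\ge2$ be an integer, chosen below, such that $Q=4^D\ge z$. For $\omega\in\{0,\dots,D\}^{\mathbb N}$ and $j\ge1$, put
$$u_j=4^{\omega_j}Q^{-2j},\qquad\alpha_j=2^{-\omega_j}Q^{-j}\mathbb 1\{\omega_j\ge1\}.$$
Define $F_\omega$ by
$$\ln U_\omega(t)=\ln t+\sum_{j\ge1}\alpha_j\big(\ln(tu_j)\big)_+ .$$
Its index is $1+\sum_j\alpha_j\in[1,2]$, and its von Mises function is $\eta(t)=-\sum_j\alpha_j\mathbb 1\{t<1/u_j\}$. We have $\sum_{j'>j}\alpha_{j'}\le Q^{-j-1}$. If $\omega_j\ge1$, then $Q^{-j-1/2}\le\alpha_j\le\sqrt{u_j}/4$. Hence $|\eta(t)|\le t^{-1/2}$.

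**One scale.** Fix $j\ge2$, put $n_j=zQ^{4j}$, and let $n_j\le n<2n_j$. Fix all coordinates of $\omega$ except $\omega_j$. When $\omega_j=i$, denote the law of the sample by $P_i$, the index by $\gamma_i$ and the oracle risk by $\mathcal R^{(i)}$. For $i\ge1$, put $e_i=2^{-i}Q^{-j}$ and $v_i=4^iQ^{-2j}$. Then $\gamma_i=\gamma_0+e_i$ and $n_jv_ie_i^2=z$.

In (2.2), take $k=n_jv_i$ if $i\ge1$, and $k=zQ^{2j+2}$ if $i=0$. Only the scales after the $j$th contribute to $\overline\eta(n/k)$. Therefore
$$\mathcal R^{(i)}\le\frac{e_i^2}z+Q^{-2j-2}\le\frac{2e_i^2}z\quad(i\ge1),\qquad\mathcal R^{(0)}\le2Q^{-2j-2}.$$

The laws of $\ln X$ under $\omega_j=i$ and $\omega_j=0$ agree below a point $y$, and both put mass $v_i$ above it. Above $y$, their hazard rates lie in $[1/2,1]$ and differ by at most $2e_i\le1/8$. At $y+t$, the log-likelihood ratio is thus at most $2e_i(2+t)$ in absolute value, while the densities are at most $v_i\mathrm e^{-t/2}$. The $\chi^2$ divergence for one observation is therefore at most
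$$4v_ie_i^2\int_0^\infty(2+t)^2\,\mathrm e^{(2+t)/4-t/2}\,\mathrm dt\le Cv_ie_i^2 .$$
Consequently, for a universal constant $C_1$,
$$1+\chi^2(P_i,P_0)\le\mathrm e^{C_1z},\qquad\operatorname{KL}(P_i,P_0)\le C_1z .$$

For $i\ge1$ and $i'\ne i$, we have $d(\gamma_i,\gamma_{i'})\ge e_i/4$. So the events
$$G_i=\{d(\widetilde\gamma_n,\gamma_i)<e_i/8\},\qquad1\le i\le D,$$
are disjoint. Outside $G_i$, we have $d(\widetilde\gamma_n,\gamma_i)^2\ge e_i^2/64\ge2K\mathcal R^{(i)}$.

**Quadratic risk.** Suppose that the risk under $P_0$ is smaller than $K\mathcal R^{(0)}$. On $G_1$, we have $d(\widetilde\gamma_n,\gamma_0)\ge Q^{-j}/16$, so $P_0(G_1)\le512K/Q^2$. By the Cauchy–Schwarz inequality,
$$P_1(G_1)^2\le512K\mathrm e^{C_1z}/Q^2\le1/4$$
for a suitable $D\le CK$ depending only on $K$. The risk under $P_1$ is then at least $K\mathcal R^{(1)}$. Thus, if the $\omega_j$ are independent and uniform on $\{0,1\}$, the first indicator in the theorem equals $1$ at size $n$ with probability at least $1/2$.

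**Deviations.** Fano's lemma gives
$$\frac1D\sum_{i=1}^DP_i(G_i)\le\frac{C_1z+\ln2}{\ln D}\le\frac14$$
for a suitable $D\le\mathrm e^{CK}$ depending only on $K$. Hence $P_i(G_i)\le1/2$ for at least half of the values of $i$. Thus, if the $\omega_j$ are independent and uniform on $\{1,\dots,D\}$, the second indicator in the theorem equals $1$ at size $n$ with probability at least $1/2$.

**All scales.** In either case, let $I_n(\omega)$ denote the relevant indicator. The windows $[n_j,2n_j)$ are disjoint, and the sum of $1/n$ over each of them is at least $\ln2$. Hence
$$\mathbb E_\omega\langle I_n(\omega)\rangle_{2n_J}\ge\frac{(J-1)\ln2}{2\ln(2zQ^{4J})}\longrightarrow\frac1{16D}\qquad\text{as }J\to\infty .$$
These logarithmic means are bounded by $1$. By the reverse Fatou lemma, some $\omega$ satisfies $\limsup_N\langle I_n(\omega)\rangle_N\ge1/(16D)$. The two choices of $D$ give the two claims. ∎
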